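\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\head}[1]{\par\vspace{.15cm}\underline{\bf #1}\ }
\newcommand{\sect}[1]{\par\vspace{.5cm}{\noindent\bf #1}\par\nopagebreak\vspace{.15cm}}
\newcommand{\gap}{\par\vspace{.15cm}}

\begin{document}

\begin{center}
\large
ON INTERSECTIONS OF PRODUCTS OF QUASICONVEX SUBGROUPS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Minasyan describes the intersection of two products of quasiconvex
subgroups in a hyperbolic group as a finite union of translated products of
intersections of conjugates. We give a short proof that uses only the definitions
of a thin triangle and of a quasiconvex subgroup. The argument also extends the
theorem to strongly quasiconvex subgroups of any finitely generated group.
\end{abstract}

\sect{0. Introduction}

Let $G$ be a hyperbolic group with a fixed finite generating set, and let $\Gamma$
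be its Cayley graph. One calls a set $A\subseteq G$ $\varepsilon$-{\it quasiconvex}
when every geodesic of $\Gamma$ with both ends in $A$ stays within distance
$\varepsilon$ of $A$, and {\it quasiconvex} when this holds for some
$\varepsilon\ge 0$. We write $H^g=gHg^{-1}$.

Short [9] showed that an intersection of two quasiconvex subgroups is quasiconvex.
Products of quasiconvex sets are quasiconvex as well, by independent work of
Grunschlag [7] and Minasyan [8]. The way in which these two operations interact
is described by the main result of [8].

\head{Theorem 1.} (Minasyan) Let $f,e\in G$, and let $G_1,\dots,G_n$ and
$H_1,\dots,H_m$ be quasiconvex subgroups of $G$, where $n,m\ge1$. Then
$$fG_1\cdots G_n\ \cap\ eH_1\cdots H_m$$
is the union of a finite (possibly empty) family of sets of the form
$$x\,(G_{i_1}^{\alpha_1}\cap H_{j_1}^{\beta_1})\cdots
(G_{i_t}^{\alpha_t}\cap H_{j_t}^{\beta_t}), \leqno (1)$$
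where $x,\alpha_k,\beta_k\in G$, $1\le i_1\le\dots\le i_t\le n$ and
$1\le j_1\le\dots\le j_t\le m$.

\gap
Our purpose is to give a simpler proof. We obtain the theorem in its sharper form
[8; Thm.~$1'$], which is stated in Section 3.

Following [8], by a {\it quasiconvex product} we mean a set
$f_1G_1f_2G_2\cdots f_nG_n$, where $f_i\in G$ and each $G_i$ is a quasiconvex
subgroup.

\head{Corollary 1.} ([8; Cor.~2]) If $P_1,\dots,P_q$ are quasiconvex products,
then $P_1\cap\dots\cap P_q$ is a union of finitely many quasiconvex products.

\gap
The only earlier proof of Theorem 1 known to us is the one in [8]. It is an
induction on $n+m$. The two factorizations of an element $x$ of the intersection
are drawn as polygons with quasigeodesic sides, using the fact that quasiconvex
subgroups are finitely generated and undistorted. With the help of the stability
of quasigeodesics, the corners are then cut off to remove cancellation. If one of
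the new factors is short, the induction hypothesis applies. If all are long,
Ol'shanskii's lemma on broken lines places both polygons near a geodesic from $1$
to $x$, and one more case distinction splits off the factor $G_n\cap H_m$.

We also compare the two factorizations with a geodesic from $1$ to $x$, but we
leave them unchanged, however much cancellation they contain. Each factorization
determines a chain of left cosets, and the geodesic runs along some of these
cosets in their natural order. Intersecting the stabilizers of the cosets that are
passed simultaneously, we write down a set of the form (1) that contains $x$ and
lies in the intersection. A telescoping identity shows that only finitely many
sets arise in this way. Thus the quasigeodesics, the cutting of corners, the lemma
on broken lines and the induction on $n+m$ with its cases all become unnecessary.

Two ingredients of our argument are classical. Lemma 2.1 is the usual estimate for
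slim polygons with the order of the sides recorded, in the spirit of Gromov's
approximation by trees [6], [5]. The device of joining the vertices of a geodesic
to two cosets by short words, of which there are finitely many, goes back to Short
[9]. It is a relative of the product of two finite automata, and a version of it
appears in [8]. Using automata, Dahmani and Guirardel [3] proved that the
quasi-isometrically embeddable rational subsets of a hyperbolic group form a
Boolean algebra. That statement does not provide the form (1), and we do not use it.

Hyperbolicity enters our proof only through Lemma 2.1. Replacing this lemma, we
get an extension to the strongly quasiconvex (or Morse) subgroups of Tran [10] and
Genevois [4], whose definition is recalled in Section 4.

\head{Theorem 2.} The conclusion of Theorem 1, and also that of Theorem $1'$
below, holds whenever $G$ is a finitely generated group and the subgroups
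$G_i,H_j$ are strongly quasiconvex in $G$.

\sect{1. Preliminary facts}

Let $d$ be the path metric on $\Gamma$ in which edges have length $1$, and put
$|g|=d(1,g)$. Left multiplications are isometries, so every left coset of an
$\varepsilon$-quasiconvex subgroup is $\varepsilon$-quasiconvex. An edge path will
be given by the list $z_0,\dots,z_N$ of its vertices.

For a geodesic triangle with sides $[a,b]$, $[b,c]$, $[a,c]$ put
$$(b|c)_a=\tfrac12\bigl(d(a,b)+d(a,c)-d(b,c)\bigr).$$
The triangle is $\delta$-{\it thin} if, for each $s\in[0,(b|c)_a]$, the points of
$[a,b]$ and $[a,c]$ at distance $s$ from $a$ are at most $\delta$ apart, and the
same holds at the vertices $b$ and $c$. Hyperbolicity of $G$ means that there is
$\delta\ge0$ for which all geodesic triangles in $\Gamma$ are $\delta$-thin (see
[1], [5]). We fix such a $\delta$. Since $(b|c)_a+(a|b)_c=d(a,c)$, the definition
has the following immediate consequence.

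\head{Remark 1.} Let $z\in[a,c]$ and $s=d(a,z)$. If $s\le(b|c)_a$, then $z$ is
within $\delta$ of the point of $[a,b]$ at distance $s$ from $a$. Otherwise $z$ is
within $\delta$ of $[b,c]$.

\sect{2. Geodesics and chains of cosets}

{\bf Definition:} let $G_1,\dots,G_n$ be subgroups of $G$, $n\ge1$, and let
$x=fg_1\cdots g_n$ with $g_i\in G_i$. Put $x_0=f$ and $x_i=fg_1\cdots g_i$. The
{\it chain} of this factorization is the sequence of cosets
$$A_i=x_{i-1}G_i=x_iG_i,\qquad i=1,\dots,n.$$
An edge path $z_0,\dots,z_N$ is said to $R$-{\it follow} the chain if there is a
non-decreasing function $\varphi:\{0,\dots,N\}\to\{1,\dots,n\}$ such that
$d(z_s,A_{\varphi(s)})\le R$ for all $s$.

\gap
The function $\varphi$ may skip values, so some of the cosets may be far from the
path. This is why cancellation between the factors $g_i$ will do no harm.

\head{Lemma 2.1.} Suppose that $G_1,\dots,G_n$ are $\varepsilon$-quasiconvex, and
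put $R=|f|+\varepsilon+n\delta$. For any factorization $x=fg_1\cdots g_n$ with
$g_i\in G_i$, every geodesic $z_0,\dots,z_N$ from $1$ to $x$ $R$-follows its chain.

\gap
{\it Proof.} We use induction on $n$. Complete the geodesic to a geodesic triangle
with vertices $1$, $x_{n-1}$, $x_n=x$, and let $z'_0,z'_1,\dots$ be the vertices
of the side $[1,x_{n-1}]$. This side $(R-\delta)$-follows the chain, with some
function $\varphi'$. For $n>1$ this is given by the induction hypothesis, and for
$n=1$ it holds because the side has length $|f|$ and ends at $f\in A_1$.

Put $\tau=(x_{n-1}|x_n)_1$, and define a non-decreasing function by
$$\varphi(s)=\varphi'(s)\ \text{ for } s\le\tau,\qquad
\varphi(s)=n\ \text{ for } s>\tau.$$
Now apply Remark 1. If $s\le\tau$, then $d(z_s,z'_s)\le\delta$, and so
$d(z_s,A_{\varphi(s)})\le R$. If $s>\tau$, then $z_s$ is within $\delta$ of the
side $[x_{n-1},x_n]$. Both ends of that side lie in $A_n$, and so
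$d(z_s,A_n)\le\delta+\varepsilon\le R$. $\square$

\sect{3. Intersections of two products}

{\bf Definition} ([8]){\bf :} a sequence $(i_1,j_1),\dots,(i_t,j_t)$ in
$\{1,\dots,n\}\times\{1,\dots,m\}$ is $(n,m)$-{\it increasing} if both coordinates
are non-decreasing and consecutive terms are distinct.

\gap
The sums $i_k+j_k$ then increase strictly and lie between $2$ and $n+m$, whence
$t\le n+m-1$. Theorem 1 is contained in the following statement.

\head{Theorem $1'$.} Under the hypotheses of Theorem 1, the set
$$T=fG_1\cdots G_n\cap eH_1\cdots H_m$$
is a finite union of sets of the form (1), in each of which the sequence
$(i_1,j_1),\dots,(i_t,j_t)$ is $(n,m)$-increasing.

\gap
{\it Proof.} To every $x\in T$ we attach a set $T_x$ of the required form. We then
check that $x\in T_x\subseteq T$, and that there are only finitely many different
sets $T_x$. The equality $T=\bigcup_{x\in T}T_x$ will then prove the theorem.

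Let $R$ be the larger of the constants that Lemma 2.1 gives for the two products.
It does not depend on $x$. Given $x\in T$, choose any factorizations
$$x=fg_1\cdots g_n=eh_1\cdots h_m,\qquad g_i\in G_i,\ h_j\in H_j.$$
Let $A_i=x_iG_i$ and $B_j=y_jH_j$ be their chains, where $x_i=fg_1\cdots g_i$ and
$y_j=eh_1\cdots h_j$. The stabilizers of these cosets under left multiplication are
$$U_i=G_i^{x_i},\qquad V_j=H_j^{y_j}.$$

Take a geodesic $z_0,\dots,z_N$ from $1$ to $x$. It $R$-follows both chains, with
some functions $\varphi$ and $\psi$. Give the vertex $z_s$ the {\it label}
$(\varphi(s),\psi(s))$. As both functions are non-decreasing, the vertices with
any one label are consecutive, and the distinct labels, in order of appearance,
form an $(n,m)$-increasing sequence $(i_1,j_1),\dots,(i_t,j_t)$. Define
$$D_k=U_{i_k}\cap V_{j_k},\qquad T_x=D_1D_2\cdots D_t\,x.$$
Then $T_x=x\,(x^{-1}D_1x)\cdots(x^{-1}D_tx)$ has the form (1), with
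$\alpha_k=x^{-1}x_{i_k}$ and $\beta_k=x^{-1}y_{j_k}$.

\gap
{\bf a)} {\it We have $x\in T_x\subseteq T$.}
Each $D_k$ contains $1$, so $x\in T_x$. The $U_i$ are subgroups and
$i_1\le\dots\le i_t$, so $D_1\cdots D_t\subseteq U_1\cdots U_n$. Applying the
identity $U_ix_i=A_i=x_{i-1}G_i$ for $i=n,\dots,1$, we get
$$T_x\subseteq U_1\cdots U_nx_n=U_1\cdots U_{n-1}x_{n-1}G_n=\dots=fG_1\cdots G_n.$$
In the same way $T_x\subseteq V_1\cdots V_my_m=eH_1\cdots H_m$.

\gap
{\bf b)} {\it There are finitely many sets $T_x$.}
Let ${\cal F}$ be the family of all sets
$$aG_ib^{-1}\cap uH_jw^{-1},\qquad 1\le i\le n,\quad 1\le j\le m,\quad
|a|,|b|,|u|,|w|\le R+1.$$
This family is finite and does not depend on $x$.

Put $v_0=1$, and for $1\le k\le t$ let $v_k$ be the last vertex of the geodesic
with label $(i_k,j_k)$. Then $v_t=x$, and therefore
$$T_x=(v_0^{-1}D_1v_1)(v_1^{-1}D_2v_2)\cdots(v_{t-1}^{-1}D_tv_t). \leqno (2)$$
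Fix $k$ and write $(i,j)=(i_k,j_k)$. The vertex $v_k$ has label $(i,j)$, and
$v_{k-1}$ is equal or adjacent to the first vertex with this label. Hence both are
within $R+1$ of $A_i$ and of $B_j$. In other words, there are $a,b,u,w\in G$ of
length at most $R+1$ such that
$$v_{k-1}a,\ v_kb\in A_i,\qquad v_{k-1}u,\ v_kw\in B_j.$$
For any $p,q\in A_i=x_iG_i$ one has $pG_iq^{-1}=x_iG_ix_i^{-1}=U_i$. Taking
$p=v_{k-1}a$ and $q=v_kb$ gives $v_{k-1}^{-1}U_iv_k=aG_ib^{-1}$. Likewise
$v_{k-1}^{-1}V_jv_k=uH_jw^{-1}$. Thus
$$v_{k-1}^{-1}D_kv_k=aG_ib^{-1}\cap uH_jw^{-1}\in{\cal F}.$$
By (2), $T_x$ is a product of at most $n+m-1$ members of ${\cal F}$, and there are
only finitely many such products. $\square$

\head{Remark 2.} The proof bounds the number of sets in the union. Suppose that
all $G_i,H_j$ are $\varepsilon$-quasiconvex, and let $\omega$ be the number of
elements of $G$ of length at most
$\max\{|f|+n\delta,\,|e|+m\delta\}+\varepsilon+1$. Then ${\cal F}$ has at most
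$nm\omega^4$ members, so $\sum_{t=1}^{n+m-1}(nm\omega^4)^t$ sets suffice.

\gap
{\it Proof} of Corollary 1. This deduction is the one given in [8]. Conjugates of
a quasiconvex subgroup $H$ are quasiconvex, because $H^g$ is at Hausdorff distance
at most $|g|$ from $gH$, and each side of a geodesic quadrilateral lies within
$2\delta$ of the union of the other three. So, by moving the elements $f_i$ to the
left, any quasiconvex product can be written as $fG'_1\cdots G'_n$ with
quasiconvex subgroups $G'_i$, and Theorem 1 applies to any two of them. The
intersection of two quasiconvex subgroups is quasiconvex [9; Prop.~3], so each set
(1) is a quasiconvex product. This settles the case $q=2$, and the general case
follows by induction on $q$. $\square$

\sect{4. Products of strongly quasiconvex subgroups}

In this section $G$ is an arbitrary finitely generated group. A
$(\lambda,c)$-{\it quasigeodesic} is a map $\gamma$ from an interval to $\Gamma$
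such that, for all $s,s'$,
$$\lambda^{-1}|s-s'|-c\le d(\gamma(s),\gamma(s'))\le\lambda|s-s'|+c.$$

{\bf Definition} ([10], [4]){\bf :} a subgroup $H\le G$ is {\it strongly
quasiconvex} if, for all $\lambda\ge1$ and $c\ge0$, the
$(\lambda,c)$-quasigeodesics with ends in $H$ stay within a uniformly bounded
distance of $H$.

\gap
Call an edge path $z_0,\dots,z_N$ $\lambda$-{\it straight} if
$|s-s'|\le\lambda\,d(z_s,z_{s'})$ for all $s,s'$. Parametrized by length, such a
path is a $(\lambda,2)$-quasigeodesic. Geodesics are $1$-straight.

The next lemma replaces the thin triangle in Lemma 2.1 by a cut at a nearest point.
This is a standard device in the study of Morse geodesics (see, for example, [2]).

\head{Lemma 4.1.} Let $G_1,\dots,G_n$ be strongly quasiconvex, $f\in G$ and
$\lambda\ge1$. There is a constant $R_n(\lambda)$ such that, for any factorization
$x=fg_1\cdots g_n$ with $g_i\in G_i$, every $\lambda$-straight path
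$z_0,\dots,z_N$ from $1$ to $x$ $R_n(\lambda)$-follows its chain.

\gap
{\it Proof.} We use induction on $n$, for all $\lambda$ at once. Put
$\mu=2\lambda+1$. Let $z_\tau$ be a vertex of the path nearest to $x_{n-1}$, and
let $\sigma$ be a geodesic from $z_\tau$ to $x_{n-1}$. For every vertex $w$ of
$\sigma$ and every $s$ we have
$$d(z_\tau,w)=d(z_\tau,x_{n-1})-d(w,x_{n-1})
\le d(z_s,x_{n-1})-d(w,x_{n-1})\le d(z_s,w).$$
Hence $d(z_s,z_\tau)\le2d(z_s,w)$, and
$$|s-\tau|+d(z_\tau,w)\le\lambda\,d(z_s,z_\tau)+d(z_s,w)\le\mu\,d(z_s,w).$$
It follows that two paths are $\mu$-straight: the path $z_0,\dots,z_\tau$ continued
by $\sigma$, and the reverse of $\sigma$ continued by $z_\tau,\dots,z_N$.

The first path joins $1$ to $x_{n-1}$, and it $R_{n-1}(\mu)$-follows the chain with
some function $\varphi'$. For $n>1$ this is given by the induction hypothesis. For
$n=1$ it holds with $R_0(\mu)=\mu|f|$, since the path has length at most $\mu|f|$
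and ends at $f\in A_1$. The second path has both ends in $A_n$, so it lies within
a distance $M$ of $A_n$, where $M$ depends only on $G_n$ and $\mu$. It remains to
put $\varphi(s)=\varphi'(s)$ for $s\le\tau$, $\varphi(s)=n$ for $s>\tau$, and
$R_n(\lambda)=\max\{R_{n-1}(\mu),M\}$. $\square$

\gap
{\it Proof} of Theorem 2. In the proof of Theorem $1'$, hyperbolicity and
quasiconvexity served only to provide a constant $R$, independent of $x$, such that
a geodesic from $1$ to $x$ $R$-follows both chains. Lemma 4.1 with $\lambda=1$
provides such a constant, and the rest of the proof applies without change.
$\square$

\end{document}
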